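\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kt}{\widetilde{\mathbb{K}}}
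\newcommand{\Kz}{\mathrm{K}_0}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\CH}{{}_{\cap}\mathrm{CH}}
\newcommand{\Dperf}{\mathrm{D}^{\mathrm{perf}}}

\begin{document}

\title{The optimal Gersten range for tensor triangular intersection products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klein constructed an intersection product on the $\cap$-Chow groups of a tensor triangulated category from a model satisfying a form of the Gersten conjecture. We show that if the spectrum has dimension at most $d$, the conjecture is needed only in codimension $l\ge0$ and $\mathrm K$-theoretic degree $j\ge0$ with $l+j<d/2$, or with $l+j=d/2$ and $l\ge2$. Under this hypothesis the $\cap$-Chow groups form a commutative ring in which proper intersections obey Serre's formula. For a smooth variety this is the classical Chow ring, with no further assumption. The range cannot be lowered: if any one of its maximal bidegrees is left out, there is a category that satisfies all the remaining conditions and on which no product obeys Serre's formula.
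\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Bal13}, Balmer attached Chow groups to a tensor triangulated category $\T$, and in \cite{Kle15} Klein defined a product on certain subgroups $\CH^p(\T)$ of them. Here $\T$ is rigid with noetherian spectrum, and we index by codimension. Klein works with a model of $\T$ and assumes that the maps of $\mathrm K$-theory sheaves
\[\sK_j^{(l+1)}\longrightarrow\sK_j^{(l)}\]
which enlarge supports from codimension $l+1$ to codimension $l$ are zero. Call this condition $\rG(l,j)$. From $\rG(l,j)$ for $0\le l\le p+2$ and $-1\le j\le p$ he deduces a Bloch formula $\CH^p(\T)\cong\rH^p(\Spc(\T),\sK_p)$, and he defines the product as a cup product, following Grayson \cite{Gra78}. The formula is used for both factors and for the target. So in dimension $d$ the construction needs the rectangle $0\le l\le d+2$, $-1\le j\le d$. The ring axioms are left as an expectation \cite[Remark 5.6]{Kle15}, and the comparison with the classical product is conditional on a compatibility between two products in $\mathrm K$-theory \cite[Theorem 6.7]{Kle15}.

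The Gersten hypothesis is a serious restriction. Bloch formulas are known for certain thickenings of smooth varieties \cite{Yan13}, but the conjecture fails for singular schemes \cite{Bal09}, and a recent preprint gives a counterexample for $\mathrm K_3$ of a ramified regular local ring \cite{Ope26}. We determine how far the hypothesis can be lowered. For $d\ge1$ put
\begin{equation}\label{sigma}
\Sigma_d=\{(l,j)\in\mathbb Z_{\ge0}^2 : 2(l+j)<d\}\ \cup\ \{(l,j)\in\mathbb Z_{\ge0}^2 : 2(l+j)=d,\ l\ge2\}.
\end{equation}
If $\dim\Spc(\T)\le d$ and $\rG(l,j)$ holds on $\Sigma_d$, then
\[\bigoplus_{p\ge0}\CH^p(\T)\]
is a commutative, associative and unital ring (see Theorem \ref{main}). The product is defined with supports and extends Klein's, up to signs. It satisfies Serre's formula: the multiplicities of a proper intersection are classes of tensor products. Nothing is assumed about negative $\mathrm K$-theory, or about $\mathrm K$-theory in degrees above $d/2$, and topological models are allowed as well as algebraic ones. On the way we prove the Bloch formula in codimension $p$ from $2p+1$ of Klein's $(p+2)(p+3)$ conditions (see Theorem \ref{bloch}).

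The theorem applies to the perfect complexes on every noetherian scheme of dimension at most $2$, and on every noetherian scheme of dimension $3$ satisfying $(S_2)$ (see Corollary \ref{singular}). For smooth varieties it gives the classical product without the compatibility assumption (see Theorem \ref{classical}).

We then show that $\Sigma_d$ is optimal (see Theorem \ref{optimal}). For each maximal element of $\Sigma_d$ we construct a category, with a model in Klein's sense, which satisfies all the other conditions in $\Sigma_d$ and admits no product obeying Serre's formula. In particular there is no such product in general, already on a projective scheme of dimension $3$. Thus $\Sigma_d$ is minimal among the downward closed sets of bidegrees that guarantee an intersection product. We do not decide whether a non-maximal bidegree can be omitted on its own. Nor do we fully answer the question whether the product depends on the model \cite[Remark 5.4]{Kle15}. It does not for proper intersections, and Corollary \ref{indep} gives a further case.

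Two of our tools come from the theory of schemes. The action of $\mathrm K$-cohomology on Chow groups is due to Gillet \cite{Gil81}. The comparison of the Postnikov filtration with the filtration by codimension, under the Gersten conjecture, is due to Gillet and Soul\'e \cite{GS99}; we carry it out one bidegree at a time. The counterexamples in odd dimension are failures of Serre's vanishing property, a phenomenon discovered for singular rings in \cite{DHM85}.

\section{Preliminaries}

\subsection{Models and their $\mathrm K$-theory}

We use the language of \cite{Bal05}. A \emph{model} of a tensor triangulated category $\T$ is a small stable symmetric monoidal $\infty$-category $\mathcal C$, with $\otimes$ exact in each variable, whose homotopy category is $\T$.

\begin{conv}
Throughout, $\T$ is rigid and idempotent complete, $\mathcal C$ is a model of $\T$, and $X=\Spc(\T)$ is noetherian. Codimension means Krull codimension, and a subset has codimension $\ge l$ if all its points do. We write $\T_Z$ for the objects supported in a closed set $Z$, and $\T^{(l)}$ for those whose support has codimension $\ge l$. For $U$ open, $\T(U)$ is the idempotent completion of $\T/\T_{X\setminus U}$. The local category at $x$ is $\T_x=\colim_{U\ni x}\T(U)$, and $\Min(\T_x)$ consists of its objects supported at $x$. The same notation is used for $\mathcal C$.
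\end{conv}

Let $\KK(U)$ be the non-connective $\mathrm K$-theory of $\mathcal C(U)$. It is a commutative ring spectrum, with product induced by $\otimes$ \cite{BGT14}. For $Z$ closed in $U$, the fibre of $\KK(U)\to\KK(U\setminus Z)$ is the $\mathrm K$-theory of $\mathcal C(U)_Z$ \cite{BGT13}. By excision \cite{BF07}, this category does not change when $U$ is replaced by a smaller open set containing $Z$. So $\KK$ has the Mayer--Vietoris property, and it is a sheaf because $X$ is noetherian. Writing $\Gamma_Z$ for the spectrum of sections with support in $Z$, we have
\[\pi_0\Gamma_Z(U,\KK)=\Kz(\T(U)_Z).\]
Every element of this group is the class of an object.

\begin{rem}\label{frob}
A tensor Frobenius pair in the sense of \cite{Kle15} gives a model by inverting the weak equivalences and completing idempotents. The localization functor is symmetric monoidal and induces an equivalence on $S_\bullet$-constructions (cf.\ \cite[Section 7]{BGT13}). So the $\mathrm K$-theory sheaves and their products are those of \cite{Kle15}. Neither these sheaves nor the $\cap$-Chow groups are affected by idempotent completion.
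\end{rem}

\subsection{The filtration by codimension}

Let $E$ be any sheaf of spectra on $X$. We write $\pi_jE$ for its homotopy sheaves and $\tau_{\ge j}E$ for its truncations, and call $E$ \emph{$r$-connective} if $\pi_jE=0$ for $j<r$. Bounded chain complexes of abelian sheaves are regarded as sheaves of spectra, so that $\pi_0\Gamma_Z(X,\mathcal F[p])=\rH^p_Z(X,\mathcal F)$. Boundary maps are normalized to be the usual connecting maps on short exact sequences of complexes. For right modules they then satisfy $\partial(ck)=\partial(c)k$.

For $l\ge0$ set
\[F^lE(U)=\colim_{\codim Z\ge l}\Gamma_Z(U,E),\qquad \gr^lE=F^lE/F^{l+1}E.\]
These are sheaves, as $X$ is noetherian. Put $\Gamma_xE=\colim_{V\ni x}\Gamma_{\overline{\{x\}}\cap V}(V,E)$. A closed set of codimension $\ge l$ has finitely many points of codimension $l$, and their closures meet in codimension $\ge l+1$. Hence
\begin{equation}\label{gr}
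\gr^lE(U)=\bigoplus_{x\in U,\ \codim x=l}\Gamma_xE .
\end{equation}
The truncations and homotopy sheaves of $\gr^lE$ are computed summand by summand. At a point $x$ of codimension $l$, both $F^lE$ and $\gr^lE$ have stalk $\Gamma_xE$.

Put $\sE_j^{(l)}=\pi_jF^lE$ and $\sC^l_j=\pi_j\gr^lE$. The sheaves $\sC^l_j$ are flasque, and there are exact sequences
\begin{equation}\label{les}
\cdots\to\sE_j^{(l+1)}\to\sE_j^{(l)}\xrightarrow{\ \beta\ }\sC^l_j\xrightarrow{\ \partial\ }\sE_{j-1}^{(l+1)}\to\sE_{j-1}^{(l)}\to\cdots .
\end{equation}
For $E=\KK$ we write $\sK_j^{(l)}$ for $\sE_j^{(l)}$, and $\sK_j=\sK_j^{(0)}$. In this case $\Gamma_xE$ is the $\mathrm K$-theory of $\Min(\mathcal C_x)$.

\begin{dfn}
For $l,j\ge0$ let
\[\sD_{l,j}(E)=\im\bigl(\sE_j^{(l+1)}\to\sE_j^{(l)}\bigr)=\ker\bigl(\beta:\sE_j^{(l)}\to\sC^l_j\bigr).\]
We say that $\rG(l,j)$ \emph{holds} if $\sD_{l,j}(\KK)=0$. This is the triangulated Gersten conjecture in bidegree $(-l,j)$ of \cite[Definition 4.1]{Kle15}. From now on all bidegrees have $l,j\ge0$.
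\end{dfn}

\subsection{Chow groups with supports}

Let $\sZ^n=\im(\beta:\sE_0^{(n)}\to\sC^n_0)$. We cut off the Gersten complex of \cite{Bal09} at this sheaf, and obtain a chain complex
\[\sG_E(n)=\bigl[\sC^0_n\to\sC^1_{n-1}\to\cdots\to\sC^{n-1}_1\to\sZ^n\bigr]\]
in homological degrees $n,\dots,0$, with differential $\beta\partial$.

\begin{dfn}
For $Z\subset X$ closed, put $\rA^n_Z(E)=\pi_0\Gamma_Z(X,\sG_E(n))$. For $E=\KK$ we simply write $\sG(n)$ and $\rA^n_Z$.
\end{dfn}

The terms of $\sG_E(n)$ in positive degrees are flasque, so
\[\rA^n_Z(E)=\coker\bigl(\rH^0_Z(X,\sC_1^{n-1})\to\rH^0_Z(X,\sZ^n)\bigr).\]
This equals $\rH^0_Z(X,\sZ^n)$ if $\codim Z\ge n$, and vanishes if $\codim Z>n$. When $\codim Z\ge n$, a class $e\in\pi_0\Gamma_Z(X,E)$ defines a section $\cyc_n(e)$ of $\sZ^n$ supported in $Z$.

Take $E=\KK$. The global sections of $\sZ^n$ are Klein's \emph{$\cap$-cycles}. They are the elements of $\bigoplus_{\codim x=n}\Kz(\Min(\T_x))$ that are locally of the form $\cyc_n(a)$, for an object $a$ supported in codimension $\ge n$. We write $|z|$ for the support of such a section $z$. By the localization sequence, the image of $\rH^0(X,\sC_1^{n-1})$ consists of the cycles of the elements of $\ker(\Kz(\T^{(n)})\to\Kz(\T^{(n-1)}))$. Therefore
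\[\CH^n(\T):=\rA^n_X\]
is the group ${}_\cap\mathrm{CH}^\Delta_{-n}(\T)$ of \cite[Definition 4.5]{Kle15}. It does not depend on the model.

The next definition says what it means for a product to compute intersections. It does not involve a model either.

\begin{dfn}\label{serre}
Let $z,w$ be $\cap$-cycles of codimensions $p,q$ such that $|z|\cap|w|$ has codimension $\ge p+q$. A \emph{proper presentation} of $(z,w)$ consists of
\begin{itemize}
\item a finite set $\Lambda$ of points of codimension $p+q$, containing all those that lie in $|z|\cap|w|$;
\item for each $x\in\Lambda$, objects $a_x\in\T_x^{(p)}$ and $b_x\in\T_x^{(q)}$, with $a_x\otimes b_x\in\Min(\T_x)$, whose cycles are the germs of $z$ and $w$ at $x$.
\end{itemize}
A family of bilinear maps $\CH^p(\T)\times\CH^q(\T)\to\CH^{p+q}(\T)$ \emph{satisfies Serre's formula} if, for every proper presentation, the product of the classes of $z$ and $w$ is represented by the cycle $\sum_{x\in\Lambda}[a_x\otimes b_x]$.
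\end{dfn}

\section{Truncation and codimension}

In this section $E$ is an arbitrary sheaf of spectra on $X$.

\begin{lma}\label{conn}
Suppose $E$ is $m$-connective. Then $F^lE$ and $\gr^lE$ are $(m-l)$-connective. Moreover, $E\to(\pi_mE)[m]$ induces isomorphisms on the complexes $\sG(m)$, and on the sheaves $\sD_{l,j}$ for $l+j\le m$.
\end{lma}
\begin{proof}
Suppose $F^lE$ is $(m-l)$-connective, as it is for $l=0$. Then so are its stalks $\Gamma_xE$ at the points of codimension $l$, and hence so is $\gr^lE$. By (\ref{les}), $F^{l+1}E$ is $(m-l-1)$-connective. This proves the first assertion by induction.

Now apply it to $\tau_{\ge m+1}E$. For $l+j\le m$, we find that $E\to(\pi_mE)[m]$ induces isomorphisms on $\pi_jF^l$ and $\pi_j\gr^l$, and an epimorphism on $\pi_jF^{l+1}$. The second assertion follows.
\end{proof}

Since $\partial\beta=0$, the map $\beta$ defines a chain map $\sE_j^{(l)}[j]\to\sG_E(l+j)$. Let
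\[\theta:\tau_{\ge j}F^lE\longrightarrow\sE_j^{(l)}[j]\longrightarrow\sG_E(l+j)\]
be the composite. The following lemma relates these maps for neighbouring bidegrees.

\begin{lma}\label{zigzag}
For $l\ge0$ and $j\ge1$ there is a diagram
\[\tau_{\ge j}F^lE\xleftarrow{\ u\ }\Phi\xrightarrow{\ v\ }\tau_{\ge j-1}F^{l+1}E\]
of sheaves over $E$ such that:
\begin{enumerate}[label=(\roman*)]
\item $u$ is surjective on $\pi_0\Gamma_Z(X,-)$ for every closed $Z$;
\item $v$ is an equivalence if $\sD_{l,j-1}(E)=0$;
\item $\theta u$ and $\theta v$ are homotopic.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\Phi$ be the fibre of $\tau_{\ge j}F^lE\to\tau_{\ge j}\gr^lE$, and $u$ the projection. The sheaf $\Phi$ is $(j-1)$-connective and maps to $F^{l+1}E$, which gives $v$. By (\ref{gr}), the spectrum $\Gamma_Z(X,\tau_{\ge j}\gr^lE)$ is $j$-connective. This gives (i).

The cofibre $\Psi$ of $\Phi\to F^{l+1}E$ is the fibre of $\tau_{<j}F^lE\to\tau_{<j}\gr^lE$. It is $(j-1)$-truncated, and $\pi_{j-1}\Psi=\sD_{l,j-1}(E)$. If this sheaf vanishes, then $\Phi\to F^{l+1}E\to\Psi$ is the truncation triangle, whence (ii).

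For (iii), let $\mathcal I=\im\beta\subset\sC^l_j$ and $\mathcal J=\im\partial\subset\sE_{j-1}^{(l+1)}$. Let $B$ be the complex $\partial:\sC^l_j\to\mathcal J$ in degrees $j,j-1$. It receives a map from $\mathcal I[j]$, and it maps to $\sG_E(l+j)$ by the identity and $\beta$. The map $\theta$ factors as $\tau_{\ge j}F^lE\to\mathcal I[j]\to B\to\sG_E(l+j)$. In the diagram
\[\begin{array}{ccccc}
\Phi&\xrightarrow{\ u\ }&\tau_{\ge j}F^lE&\longrightarrow&\tau_{\ge j}\gr^lE\\
\downarrow{\scriptstyle\varphi}&&\downarrow&&\downarrow\\
\mathcal J[j-1]&\longrightarrow&B&\longrightarrow&\sC^l_j[j]
\end{array}\]
the rows are fibre sequences and the right square commutes, so it induces $\varphi$. Thus $\theta u$ is the composite
\[\Phi\xrightarrow{\ \varphi\ }\mathcal J[j-1]\longrightarrow\sE^{(l+1)}_{j-1}[j-1]\longrightarrow\sG_E(l+j).\]
A map from $\Phi$ to $\sE^{(l+1)}_{j-1}[j-1]$ is determined by its effect on $\pi_{j-1}$. The boundary map $\sC^l_j\to\pi_{j-1}\Phi$ is surjective. By naturality, its composites with $\varphi$ and with $v$ both equal $\partial$. Hence $\theta u\simeq\theta v$.
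\end{proof}

\begin{prop}\label{lift}
Let $Z\subset X$ be closed and $n\ge0$.
\begin{enumerate}[label=(\alph*)]
\item Let $l+j=n$ and $\tilde e\in\pi_0\Gamma_Z(X,\tau_{\ge j}F^lE)$. Then there are a closed set $Z'\subset Z$ of codimension $\ge n$ and a class $e\in\pi_0\Gamma_{Z'}(X,E)$ such that $e$ and $\tilde e$ have the same image in $\pi_0\Gamma_Z(X,E)$, and $\theta(\tilde e)=\cyc_n(e)$ in $\rA^n_Z(E)$.
\item Let $\codim Z\ge n$ and $e\in\pi_0\Gamma_Z(X,E)$. Then $e$ has a lift $\tilde e\in\pi_0\Gamma_Z(X,\tau_{\ge0}F^nE)$ with $\theta(\tilde e)=\cyc_n(e)$. If $\sD_{l,j}(E)=0$ whenever $l+j=n-1$, it also has a lift with this property in $\pi_0\Gamma_Z(X,\tau_{\ge n}E)$.
\end{enumerate}
\end{prop}
\begin{proof}
The spectrum $\Gamma_Z(X,F^nE)$ is the colimit of the $\Gamma_{Z'}(X,E)$ over the closed $Z'\subset Z$ of codimension $\ge n$. So (a) is clear for $j=0$. The general case follows by applying Lemma \ref{zigzag}(i) and (iii) $j$ times.

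The functor $\Gamma_Z(X,-)$ is corepresented by a connective sheaf, the constant sphere on $Z$ extended by zero. So every class in $\pi_0\Gamma_Z(X,F^nE)$ lifts to $\tau_{\ge0}F^nE$. This is the first part of (b). Under the additional hypothesis, Lemma \ref{zigzag}(ii) and (iii) provide maps
\[\tau_{\ge0}F^nE\to\tau_{\ge1}F^{n-1}E\to\cdots\to\tau_{\ge n}E\]
over $E$ which commute with $\theta$. This gives the second part.
\end{proof}

\section{The Bloch formula and the cap product}

\subsection{The Bloch formula}

Let $\sK_p^{\nr}\subset\sC^0_p$ be the homology sheaf of $\sG(p)$ in its top degree $p$. The chain maps $\sK_p[p]\to\sK^{\nr}_p[p]\to\sG(p)$ induce
\[\rho:\rH^p_Z(X,\sK_p)\to\rA^p_Z,\qquad\rho^{\nr}:\rH^p_Z(X,\sK^{\nr}_p)\to\rA^p_Z .\]

\begin{thm}[Bloch formula]\label{bloch}
Assume $\rG(l,j)$ for $l+j=p-1$, and let $Z\subset X$ be closed.
\begin{enumerate}[label=(\alph*)]
\item If $\rG(l,j)$ holds for $l+j=p$ and $l\ge2$, then $\rho^{\nr}$ is an isomorphism.
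\item If $\rG(l,j)$ holds for all $l+j=p$, then $\rho$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Let $l+j=p$ with $j\ge1$. By $\rG(l,j-1)$, the map $\partial:\sC^l_j\to\sK^{(l+1)}_{j-1}$ is surjective. So in each degree below $p$, the sheaf of boundaries of $\sG(p)$ is $\im\beta$. In particular $\sG(p)$ is exact in degree $0$ if $p\ge1$.

If $\rG(l+1,j-1)$ holds, then $\beta$ is injective on $\sK^{(l+1)}_{j-1}$, and the sheaf of cycles in degree $j$ is $\ker\partial=\im\beta$. In case (a) this applies for $1\le j<p$. So $\sK^{\nr}_p[p]\to\sG(p)$ is a quasi-isomorphism.

In case (b) it also applies for $j=p\ge1$, and gives $\sK_p^{\nr}=\beta(\sK_p)$. For $p=0$ this equality is the definition. Finally $\beta$ is injective on $\sK_p$ by $\rG(0,p)$.
\end{proof}

\subsection{The cap product}

The following construction needs no hypothesis.

\begin{cnstr}\label{cap}
The sum $\bigoplus_{p\ge0}\sK_p[p]$ is a sheaf of commutative dg rings with zero differential. Applying $\pi_0\Gamma$ gives products
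\[\rH^p_Z(X,\sK_p)\otimes\rH^q_W(X,\sK_q)\to\rH^{p+q}_{Z\cap W}(X,\sK_{p+q})\]
that are associative, unital and commutative without signs.

The $F^l\KK$ are $\KK$-modules, and the maps in (\ref{les}) are right linear over $\sK_*$. Multiplication therefore defines chain maps
\[\sG(q)\otimes\sK_p[p]\to\sG(p+q).\]
For the last term of $\sG(q)$ this uses $\sZ^q\cdot\sK_p\subset\im\beta$. We obtain an associative and unital action
\[\cap:\rA^q_W\otimes\rH^p_Z(X,\sK_p)\to\rA^{p+q}_{Z\cap W},\qquad\text{with}\quad\rho(\zeta)\cap\xi=\rho(\zeta\xi).\]

The sum $\bigoplus_{p\ge0}\sC^0_p$ is a sheaf of graded-commutative rings, namely the product of the $\mathrm K$-theory rings at the generic points. For $p\ge1$, a section of $\sC^0_p$ lies in $\sK^{\nr}_p$ if and only if its germ at each point of codimension $1$ lifts to $\sK_p$. Also $\sK_0^{\nr}=\beta(\sK_0)$. Hence $\bigoplus_p\sK_p^{\nr}$ is a subring. The groups $\rH^p_Z(X,\sK^{\nr}_p)$ thus carry commutative and associative products as well. For $\xi\in\rH^p_Z(X,\sK_p)$ we have $\rho^{\nr}(\zeta)\cap\xi=\rho^{\nr}(\zeta\xi)$.
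\end{cnstr}

\begin{prop}\label{excess}
Assume $\rG(l,j)$ for $l+j=p-1$. Let $a\in\T^{(p)}$ and $b\in\T^{(q)}$ have supports $Z$ and $W$. Then there are $\xi\in\rH^p_Z(X,\sK_p)$ with $\rho(\xi)=\cyc_p(a)$, and $c\in\T^{(p+q)}$ supported in $Z\cap W$, such that
\[[c]=[a\otimes b]\ \text{ in }\Kz(\T_{Z\cap W}),\qquad\cyc_{p+q}(c)=\cyc_q(b)\cap\xi\ \text{ in }\rA^{p+q}_{Z\cap W}.\]
\end{prop}
\begin{proof}
Choose lifts $\tilde a\in\pi_0\Gamma_Z(X,\tau_{\ge p}\KK)$ of $[a]$ and $\tilde b\in\pi_0\Gamma_W(X,\tau_{\ge0}F^q\KK)$ of $[b]$ as in Proposition \ref{lift}(b). Let $\xi$ be the image of $\tilde a$ in $\rH^p_Z(X,\sK_p)$. Then $\rho(\xi)=\theta(\tilde a)=\cyc_p(a)$.

The module structure of $F^q\KK$ gives a pairing
\[\tau_{\ge0}F^q\KK\otimes\tau_{\ge p}\KK\to\tau_{\ge p}F^q\KK,\]
which on the lowest homotopy sheaves is the multiplication $\sK^{(q)}_0\otimes\sK_p\to\sK^{(q)}_p$. The product $\tilde b\tilde a$ has support in $Z\cap W$, lifts $[b\otimes a]$, and satisfies $\theta(\tilde b\tilde a)=\theta(\tilde b)\cap\xi$. Proposition \ref{lift}(a), applied to $\tilde b\tilde a$, produces $c$.
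\end{proof}

\section{The intersection product}

The cap product needs the Bloch formula for only one factor, and we may choose the factor of smaller codimension. If both factors have the middle codimension, we use the unramified formula. We allow $d=\infty$, with $\Sigma_\infty=\mathbb Z^2_{\ge0}$.

\begin{thm}\label{main}
Let $1\le d\le\infty$. Assume that $\dim X\le d$ and that $\rG(l,j)$ holds for all $(l,j)$ in the set $\Sigma_d$ of (\ref{sigma}). Then there are products
\[\rA^p_Z\otimes\rA^q_W\to\rA^{p+q}_{Z\cap W},\]
compatible with enlarging supports and with restriction to open sets, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $w\cdot\rho(\xi)=w\cap\xi$ for all $w\in\rA^q_W$ and $\xi\in\rH^p_Z(X,\sK_p)$.
\item They are commutative and associative, with unit the cycle of the unit object. In particular $\bigoplus_p\CH^p(\T)$ is a commutative ring, and $\rho$ is a ring homomorphism.
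\item Let $a\in\T^{(p)}$, $b\in\T^{(q)}$ and $Y=\supp(a)\cap\supp(b)$. Then there is $c\in\T^{(p+q)}$, supported in $Y$, with
\[[c]=[a\otimes b]\ \text{ in }\Kz(\T_Y),\qquad\cyc_p(a)\cdot\cyc_q(b)=\cyc_{p+q}(c)\ \text{ in }\rA^{p+q}_Y .\]
In particular the filtration of $\Kz(\T)$ by codimension is multiplicative.
\item The product on $\bigoplus_p\CH^p(\T)$ satisfies Serre's formula.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{bloch}, $\rho$ is bijective in codimension $p$ if $2p<d$, and $\rho^{\nr}$ is bijective if $2p=d$. Let $z\in\rA^p_Z$ and $w\in\rA^q_W$. If $p+q>d$, the target group is zero. Otherwise, arrange that $p\le q$ and put
\[z\cdot w=w\cdot z=\begin{cases}w\cap\rho^{-1}(z)&\text{if }2p<d,\\
\rho^{\nr}\bigl((\rho^{\nr})^{-1}(z)\,(\rho^{\nr})^{-1}(w)\bigr)&\text{if }2p=2q=d.\end{cases}\]
For $p=q$ this is unambiguous, because the products of Construction \ref{cap} are commutative. The compatibility with supports and restriction is clear.

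(i) Let $p+q\le d$. For $2q<d$, write $w=\rho(\zeta)$; then both sides equal $\rho(\zeta\xi)$. For $2p<d\le2q$, the claim is the definition. For $2p=2q=d$, write $w=\rho^{\nr}(\zeta)$; then both sides equal $\rho^{\nr}(\zeta\xi)$.

(ii) Commutativity holds by construction. By (i), $\rho$ is multiplicative and $\rho(1)$ is a unit. Let $x,y,z$ have codimensions $p\le q\le r$ with $p+q+r\le d$. We must show that $(xy)z$, $(zx)y$ and $(zy)x$ agree. If $2q<d$, write $x=\rho(\xi)$ and $y=\rho(\zeta)$. By (i), all three equal $z\cap(\xi\zeta)$. Otherwise $p=0$ and $2q=2r=d$. Write $x=\rho(\xi)$, $y=\rho^{\nr}(\zeta)$ and $z=\rho^{\nr}(\zeta')$. Then all three equal $\rho^{\nr}(\zeta\zeta'\xi)$.

(iii) If $p+q>d$, the assertion is that $[a\otimes b]=0$ in $\Kz(\T_Y)$, and we may lower $p$ and $q$ until $p+q=d+1$. So assume $p+q\le d+1$ and, by symmetry, $p\le q$. Then $2(p-1)<d$, so Proposition \ref{excess} applies. Combine it with (i).

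(iv) Take a proper presentation of $(z,w)$ and put $n=p+q$. As $|z|\cap|w|$ has codimension $\ge n$, the product $z\cdot w\in\rA^n_{|z|\cap|w|}$ is a well-defined cycle, with zero coefficients outside $\Lambda$. Let $x\in\Lambda$. On a small neighbourhood $U$ of $x$, the objects $a_x,b_x$ extend to $a\in\T(U)^{(p)}$ and $b\in\T(U)^{(q)}$, with cycles $z|_U$ and $w|_U$, such that $Y=\supp(a)\cap\supp(b)$ lies in the closure of $x$. Then $Y$ has codimension $\ge n$. So (iii), applied to $\T(U)$, gives an equality of cycles $(z\cdot w)|_U=\cyc_n(a\otimes b)$. The coefficient of $z\cdot w$ at $x$ is therefore $[a_x\otimes b_x]$.
\end{proof}

\begin{rem}
Under the hypotheses of \cite[Theorem 4.8]{Kle15}, the map $\rho$ is Klein's Bloch isomorphism, up to the sign convention for shifting a complex. By (ii) and Remark \ref{frob}, our product then agrees with that of \cite[Definition 5.3]{Kle15} up to a sign depending only on $p$ and $q$. Our signs are the ones for which Serre's formula holds.
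\end{rem}

By (iv), the product of cycles that have a proper presentation is independent of the model. Property (iii) gives more.

\begin{cor}\label{indep}
Suppose that $\T/\T_Z$ is idempotent complete for every closed $Z$. Then all models satisfying the hypothesis of Theorem \ref{main} give the same product on $\CH^p(\T)\times\CH^q(\T)$ when $\min(p,q)\le2$. In particular they give the same ring if $\dim X\le5$.
\end{cor}
\begin{proof}
An object of $\Min(\T_y)$ extends to a neighbourhood $V$ of $y$ with support in $\overline{\{y\}}$. By excision it extends by zero to $V\cup(X\setminus\overline{\{y\}})$, and by the hypothesis it then extends to $X$. So every cycle $z$ is the cycle of an object with support $|z|$.

Let $z,w$ have codimensions $p\le q$, with $p\le2$ and $n=p+q\le d$. The case $p=0$ follows from Serre's formula, so let $p\ge1$. By linearity we may assume $|w|=\overline{\{y\}}$. By $\rG(p-1,0)$, the flasque sheaf $\sC_1^{p-1}$ surjects onto $\sZ^p$. We can therefore change $z$ within its class so that $y\notin|z|$. Then $|z|\cap|w|$ has codimension $\ge q+1\ge n-1$. Choose objects $a,b$ as above for $z,w$. The objects $c$ that Theorem \ref{main}(iii) provides for two models both have class $[a\otimes b]$ in $\Kz(\T^{(n-1)})$. Hence their cycles agree in $\CH^n(\T)$.
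\end{proof}

\section{Example: perfect complexes on a scheme}

Let $X$ be a noetherian scheme and $\T=\Dperf(X)$ with its standard model. Its spectrum is $X$ \cite{Bal05}, and the stalks of $\sK_j$ are the groups $\mathrm K_j(\cO_{X,x})$.

\begin{cor}\label{singular}
The conclusions of Theorem \ref{main} hold for $\Dperf(X)$ if $\dim X\le2$, or if $\dim X=3$ and $X$ satisfies $(S_2)$.
\end{cor}
\begin{proof}
We have $\Sigma_2=\{(0,0)\}$ and $\Sigma_3=\{(0,0),(0,1),(1,0)\}$. Let $R=\cO_{X,x}$, and let $R'$ be the product of its localizations at the minimal primes. Condition $\rG(0,0)$ holds because $\Kz(R)=\mathbb Z$ is detected by the rank.

Assume $(S_2)$. Then $R\to R'$ is injective, hence so is the map $R^\times\to R'^\times$ on $\mathrm K_1$. This is $\rG(0,1)$. By (\ref{les}), the stalk of $\sK_0^{(1)}$ at $x$ is $R'^\times/R^\times$. Condition $\rG(1,0)$ says that an element of this group is trivial if it is trivial at every prime of height one. This follows from $(S_2)$, applied to a representative and to its inverse.
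\end{proof}

Now let $X$ be smooth, separated and of finite type over a field. All the conditions $\rG(l,j)$ hold by Quillen's theorem \cite{Qui73}. Taking alternating sums of lengths identifies $\CH^p(\Dperf(X))$ with $\mathrm{CH}^p(X)$; see \cite[Lemmas 6.5 and 6.6]{Kle15}.

\begin{thm}\label{classical}
Under this identification, the product of Theorem \ref{main} is the classical intersection product on $X$.
\end{thm}
\begin{proof}
Suppose first that $X$ is affine. By Chow's moving lemma \cite{Rob72}, it suffices to consider subvarieties $V,W$ that meet properly. By Theorem \ref{main}(iv), our product has coefficient
\[\sum_i(-1)^i\operatorname{length}\operatorname{Tor}_i^{\cO_{X,x}}(\cO_{V,x},\cO_{W,x})\]
at a generic point $x$ of $V\cap W$. This is the classical multiplicity \cite[Section 20.4]{Ful98}.

In general $X$ has an ample family of line bundles. So there is a torsor $f:X'\to X$ under a vector bundle with $X'$ affine \cite[Proposition 4.4]{Wei89}. Flat pullback along $f$ is an isomorphism of classical Chow rings \cite[Theorem 8.3]{Gil81}. Pullback of perfect complexes is monoidal and preserves the codimension of supports. It therefore acts on the complexes $\sG(p)$, inducing flat pullback on cycles, and it commutes with $\rho$ and $\cap$. So it respects our products too, and we are reduced to $X'$.
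\end{proof}

\section{Optimality of the range}

Order bidegrees componentwise. The set $\Sigma_d$ is downward closed. The maximal elements of $\Sigma_{2m+1}$ are the $(l,m-l)$ with $0\le l\le m$. Those of $\Sigma_{2m}$ are $(0,m-1)$ and the $(l,m-l)$ with $2\le l\le m$.

\begin{thm}\label{optimal}
Let $1\le d<\infty$ and let $\sigma$ be a maximal element of $\Sigma_d$. There is a rigid tensor triangulated category $\T$, with noetherian spectrum of dimension at most $d$ and a model coming from a tensor Frobenius pair, such that:
\begin{enumerate}[label=(\roman*)]
\item $\rG(l,j)$ holds for all $(l,j)\in\Sigma_d\setminus\{\sigma\}$;
\item no family of bilinear maps on the groups $\CH^p(\T)$ satisfies Serre's formula.
\end{enumerate}
\end{thm}

The proof occupies the rest of the article. We place a coherent sheaf in the $m$-th $\mathrm K$-theory sheaf by means of a square-zero extension. Both the Gersten conditions and the intersection numbers can then be read off from coherent cohomology.

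\subsection{Square-zero extensions}

Let $X=(\mathbb P^1_\Q)^d$. Let $X_i$ be the divisor where the $i$-th coordinate is $0$, and $\Omega_i$ the pullback of the canonical bundle of the $i$-th factor. For $I\subset\{1,\dots,d\}$ put $X_I=\bigcap_{i\in I}X_i$ and $\Omega_I=\bigotimes_{i\in I}\Omega_i$. For a line bundle $L$ and $I'\ne\emptyset$, define $Q(L,I')$ by the exact sequence
\begin{equation}\label{Q}
0\to L\to\bigoplus_{i\in I'}L(X_i)\to Q(L,I')\to0 .
\end{equation}

\begin{cnstr}\label{thick}
Fix $m\ge1$ and $0\le l\le m$. Let $M$ and $N$ be sheaves of the form (\ref{Q}), each for an index set with $l+1$ elements. Put $P=M\oplus N$, and let
\[\cA=\cO_X\oplus P[m-1]\]
be the trivial square-zero extension. Replacing $P$ by its two-term resolution from (\ref{Q}) makes $\cA$ a sheaf of commutative dg algebras that is flat over $\cO_X$. Let $\mathcal C$ be the $\infty$-category of perfect $\cA$-modules, and $\T$ its homotopy category. It is rigid.

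This model comes from a tensor Frobenius pair. Indeed, the same formulas define a commutative dg algebra over the $\mathbb Z^d$-graded homogeneous coordinate ring of $X$. Take its finite semi-free graded dg modules, with conflations the sequences that split after forgetting the differentials. Together with the subcategory of modules that become acyclic on $X$, they form a tensor Frobenius pair, by the argument of \cite[Lemma 6.2]{Kle15}. Its derived category is dense in $\T$ by the localization theorem of \cite{Nee92}. That theorem also identifies $\mathcal C(U)$ with the perfect $\cA|_U$-modules.
\end{cnstr}

The maps $\cO_X\to\cA\to\cO_X$ give a splitting $\KK=\KK_X\oplus\Kt$, where $\KK_X$ is the $\mathrm K$-theory sheaf of the scheme $X$.

\begin{lma}\label{trace}
In the situation of Construction \ref{thick} we have $\Spc(\T)=X$, and the following hold.
\begin{enumerate}[label=(\alph*)]
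\item The sheaf $\Kt$ is $m$-connective and $\pi_m\Kt=P$. For $U$ open and $Z$ closed in $U$, the map $\pi_0\Gamma_Z(U,\Kt)\to\rH^m_Z(U,P)$ is surjective.
\item There is a map $\lambda:\KK\to(M\otimes N)[2m]$ with the following property. If $e,e'$ are lifts as in (a) of $\xi\in\rH^m_Z(U,M)$ and $\zeta\in\rH^m_W(U,N)$, then
\[\lambda(ee')=\pm\,\xi\cup\zeta\quad\text{in }\rH^{2m}_{Z\cap W}(U,M\otimes N).\]
\end{enumerate}
\end{lma}
\begin{proof}
Base change gives continuous maps $X\to\Spc(\T)\to X$ whose composite is the identity. Suppose a morphism $f$ of $\T$ satisfies $f\otimes_\cA\cO_X=0$. Then also $f\otimes_\cA P=0$, and the triangle $P[m-1]\to\cA\to\cO_X$ gives $f^{\otimes2}=0$. A tensor triangulated functor on a rigid category that detects $\otimes$-nilpotence is surjective on spectra \cite[Theorem 1.3]{Bal18}. Hence $X\to\Spc(\T)$ is a homeomorphism.

(a) The stalk of $\Kt$ at $x$ is the relative $\mathrm K$-theory of $\cA_x\to\cO_{X,x}$. It vanishes in degrees $\le0$, because the non-positive $\mathrm K$-groups of a connective ring depend only on $\pi_0$ \cite[Theorem 9.53]{BGT13} and are invariant under nilpotent ideals. It also vanishes in positive degrees below $m$, and in degree $m$ it is identified with $P_x$ by sending $u$ to the class of the unit $1+u$. For $m=1$ this is the computation of $\mathrm K_1$ of a local ring. For $m\ge2$ it is Waldhausen's computation of the first relative $\mathrm K$-group \cite[Propositions 1.1 and 1.2]{Wal78}.

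The fibre of $B\mathrm{GL}_1(\cA)\to B\mathrm{GL}_1(\cO_X)$ is the Eilenberg--Mac\,Lane sheaf $\Omega^\infty(P[m])$. The rule $\mathcal L\mapsto[\mathcal L]-1$ maps it to $\Omega^\infty\Kt$, preserving base points. This map induces the identity on $\pi_m$, so it is a section of the truncation map. Surjectivity follows.

(b) The Dennis trace is a map of commutative ring spectra \cite{BGT14}. Composing it with base change along $\cA\to\cO_X$, we get maps of sheaves of rings
\[\KK\to\mathrm{HH}(\cA/\cO_X)\to\cO_X\otimes^{\mathrm L}_\cA\cO_X .\]
The target is computed by the bar complex with the shuffle product. As the augmentation ideal has square zero, this complex is the direct sum of the derived tensor powers $(P[m])^{\otimes k}$, $k\ge0$. Define $\lambda$ by projecting to $k=2$, and then to $(M\otimes N)[2m]$.

The trace sends a unit $g$ to $g^{-1}\otimes g$. So it sends a section $u$ of $\pi_m\Kt=P$ to $\pm[u]$ in the bar complex. The shuffle product of $[u]$ and $[v]$ is $[u|v]\pm[v|u]$. Hence $\lambda(uv)=\pm u\otimes v$ for $u\in M$ and $v\in N$. Finally, the composite $\Kt\otimes\Kt\to\KK\to(M\otimes N)[2m]$ has a $2m$-connective source. It is therefore determined by its effect on $\pi_{2m}=P\otimes_{\mathbb Z}P$, and the formula follows.
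\end{proof}

\begin{lma}\label{gerstenex}
In the situation of Construction \ref{thick}, $\rG(k,j)$ holds whenever $k+j\le m$ and $(k,j)\ne(l,m-l)$. If $l=0$ and both index sets are $\{1\}$, it also holds whenever $k+j=m+1$ and $k\ge1$.
\end{lma}
\begin{proof}
All the sheaves $\sD_{k,j}(\KK_X)$ vanish by \cite{Qui73}. For $k+j\le m$, Lemma \ref{conn} gives $\sD_{k,j}(\Kt)=\sD_{k,j}(P[m])$. Write $\sH^i_{(k)}$ for the $i$-th local cohomology sheaf with supports in codimension $\ge k$, so that $\pi_jF^k(P[m])=\sH^{m-j}_{(k)}(P)$. By Lemma \ref{conn}, $\sH^i_{(k)}$ vanishes on abelian sheaves for $i>k$. This settles the case $k+j<m$. For $k+j=m$ and $k\ne l$, we must show that
\begin{equation}\label{defect}
\sH^k_{(k+1)}(M)\to\sH^k_{(k)}(M)
\end{equation}
is zero, and likewise for $N$.

Let $M=Q(L,I')$ and $S=X_{I'}$, which is smooth of codimension $l+1$. Work locally, and place the Koszul complex of $S$ in cohomological degrees $-1,\dots,l$. It represents $\cO_S[-l]$, and its first two terms are the resolution (\ref{Q}) of $M$. We obtain a map $\cO_S[-l]\to M$ whose cone is a complex of free modules in cohomological degrees $\ge0$. By depth, $\sH^k_{(k+1)}$ vanishes on this cone. So the image of (\ref{defect}) lies in the image of $\sH^{k-l}_{(k)}(\cO_S)$. This sheaf is zero for $k<l$. For $k>l$ it is local cohomology on $S$ in degree $k-l$, with supports of codimension $\ge k-l-1$ in $S$. So it is zero again.

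In the last assertion, $P$ is a vector bundle on $X_1$ and $\Kt$ vanishes outside $X_1$. For $k\ge1$, the sheaf $\sD_{k,j}(\Kt)$ formed on $X$ is thus the sheaf $\sD_{k-1,j}(\Kt)$ formed on $X_1$. If $k-1+j=m$, Lemma \ref{conn} shows that the latter is a quotient of $\sH^{k-1}_{(k)}(P)$, formed on $X_1$. This vanishes by depth.
\end{proof}

We need some explicit classes. Let $L=\bigotimes_{i\in I}L_i$, with $L_i$ pulled back from the $i$-th factor. Let $\gamma_i\in\rH^1_{X_i}(X,L_i)$ be the pullback of a non-zero principal part with a simple pole at $0$. Let $\gamma_I\in\rH^{|I|}_{X_I}(X,L)$ be the product of the $\gamma_i$. If $L=\Omega_I$, then by residues and the K\"unneth formula, $\gamma_I$ maps to a generator of $\rH^{|I|}(X,\Omega_I)=\Q$.

For $i\in I$, the class $\gamma_I$ is killed by $L\to L(X_i)$. Moreover $\rH^{|I|-1}_{X_I}$ vanishes on vector bundles. So for $\emptyset\ne I'\subset I$ there is a unique class
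\[\xi_{I',I}\in\rH^{|I|-1}_{X_I}(X,Q(L,I'))\]
whose boundary under (\ref{Q}) is $\gamma_I$. By uniqueness, these classes are compatible with the projections $Q(L,I')\to Q(L,I'')$ for $\emptyset\ne I''\subset I'$, and
\begin{equation}\label{factor}
\xi_{I',I}=\pm\,\xi_{I',I\setminus\{i\}}\cup\gamma_i\qquad\text{for }i\in I\setminus I'.
\end{equation}

Since $\T^{(d+1)}=0$, the group of cycles of codimension $d$ is $\Kz(\T^{(d)})$. There is thus a homomorphism
\begin{equation}\label{detect}
\CH^d(\T)\to\Kz(\T)\xrightarrow{\ \lambda\ }\rH^{2m}(X,M\otimes N),
\end{equation}
which we use to detect non-zero classes.

\subsection{Odd dimension}

Let $d=2m+1$, with $m\ge1$ and $0\le l\le m$. Choose subsets $I,J\subset\{1,\dots,d\}$ of size $m+1$ with $I\cap J=\{1\}$. Choose $I'\subset I$ and $J'\subset J$ of size $l+1$, both containing $1$.

\begin{prop}\label{odd}
For $M=Q(\Omega_I,I')$ and $N=Q(\Omega_J,J')$, no bilinear map $\CH^m(\T)\times\CH^{m+1}(\T)\to\CH^d(\T)$ satisfies Serre's formula.
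\end{prop}
\begin{proof}
By Lemma \ref{trace}(a), there are objects $a\in\T_{X_I}$ and $b\in\T_{X_J}$ whose classes lift
\[\xi=\xi_{I',I}\in\rH^m_{X_I}(X,M)\quad\text{and}\quad\zeta=\xi_{J',J}\in\rH^m_{X_J}(X,N).\]
The sets $X_I$ and $X_J$ have codimension $m+1$ and meet only at the origin. So $\cyc_m(a)=0$, and the germs of $a$ and $b$ at the origin form a proper presentation of $(0,\cyc_{m+1}(b))$. Serre's formula would force $\cyc_d(a\otimes b)=0$ in $\CH^d(\T)$.

By Lemma \ref{trace}(b), the map (\ref{detect}) sends this class to $\pm\xi\cup\zeta$. Project $M$ to $Q(\Omega_I,\{1\})\cong\Omega_{I\setminus\{1\}}|_{X_1}$, and similarly for $N$. By (\ref{factor}), the classes $\xi$ and $\zeta$ become non-zero multiples of the restrictions of $\gamma_{I\setminus\{1\}}$ and $\gamma_{J\setminus\{1\}}$ to $X_1$. Their product generates $\rH^{2m}(X_1,\omega_{X_1})=\Q$. This is a contradiction.
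\end{proof}

\begin{rem}
For $m=1$, the ringed space $(X,\cA)$ is an ordinary projective scheme of dimension $3$. So $(S_2)$ cannot simply be dropped from Corollary \ref{singular}. For any $m\ge1$, the class $\xi$ is non-zero in $\rH^m(X,M)\subset\rH^m(X,\sK_m)$, because its boundary $\gamma_I$ is. On the other hand $\rho(\xi)$ comes from $\rA^m_{X_I}=0$. Hence, for $p\ge1$, none of the conditions with $l+j=p$ can be omitted from Theorem \ref{bloch}(b).
\end{rem}

\subsection{Even dimension}

Here the obstruction is global. We find a rationally trivial cycle whose proper intersection with another $\cap$-cycle is not rationally trivial.

Let $d=2m$ and $2\le l\le m$. Put $I_0=\{1,2,3\}$. Choose $I,J\subset\{1,\dots,d\}$ with $|I|=m+1$, $|J|=m+2$ and $I\cap J=I_0$. Then $J_0=J\setminus I_0$ is the complement of $I$, and has $m-1$ elements. Choose $I_0\subset I'\subset I$ and $I_0\subset J'\subset J$ with $|I'|=|J'|=l+1$. Let $L=\Omega_{J_0}(-X_1-X_2-X_3)$.

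\begin{prop}\label{even}
For $M=Q(\Omega_I,I')$ and $N=Q(L,J')$, no bilinear map $\CH^m(\T)\times\CH^m(\T)\to\CH^d(\T)$ satisfies Serre's formula.
\end{prop}
\begin{proof}
Put $\xi=\xi_{I',I}\in\rH^m_{X_I}(X,M)$, $\zeta=\xi_{J',J}\in\rH^{m+1}_{X_J}(X,N)$ and $U=X\setminus X_J$.

\emph{Step 1: the cycle $w$.} Each of $L$ and the $L(X_i)$ has degree $-1$ on some factor, so $\rH^*(X,N)=0$. Hence $\zeta$ is the boundary of a class in $\rH^m(U,N)$. By Proposition \ref{lift}(a), applied to $N[m]$, this class lifts to some $\eta\in\rH^m_{W\cap U}(U,N)$, with $W\subset X$ closed of codimension $\ge m$. Let $w=\cyc_m(\eta)$. All points of codimension $m$ lie in $U$, so $w$ is a section over $X$ of the sheaf $\sC^m_0$ of $N[m]$.

We claim that $w$ lies in $\sZ^m$. Choose $i\in J\setminus J'$ and put $Y=X_{J\setminus\{i\}}$, which has codimension $m+1$. Let $V\subset X$ be an affine open set. The class $\gamma_i$ vanishes on $V$ once its support is forgotten. So by (\ref{factor}), $\zeta$ vanishes in $\rH^{m+1}_{Y\cap V}(V,N)$. Therefore $\zeta|_V$ is the boundary of a class $\eta'$ on $V\cap U$ with support in $Y$. Then $\eta-\eta'$ has zero boundary, so it extends to a class on $V$ with support in $W\cup Y$. The cycle of this extension is $w|_V$, which proves the claim.

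By Lemma \ref{conn}, the sheaves $\sZ^m$ of $P[m]$ and of $\Kt$ coincide. So $w$ is a $\cap$-cycle of $\T$. On $U$ it is the cycle of an object $b\in\T(U)_{W\cap U}$ whose class lifts $\eta$.

\emph{Step 2: the cycle $z$.} Let $Z$ be the intersection of $m$ general very ample divisors. It has codimension $m$, it meets $W$ in a finite set, and it misses $X_J$, which has dimension $m-2$. Its complement is a union of $m$ affine open sets, so $\rH^m(X\setminus Z,M)=0$. Hence some $\xi_Z\in\rH^m_Z(X,M)$ has the same image in $\rH^m(X,M)$ as $\xi$.

Let $a\in\T_Z$ be an object whose class lifts $\xi_Z$, and put $z=\cyc_m(a)$. By Proposition \ref{lift}(a), the class of $z$ in $\rA^m_X(\Kt)=\rA^m_X(P[m])$ is $\theta(\xi_Z)=\theta(\xi)$. This is zero, because $X_I$ has codimension $m+1$. So $z=0$ in $\CH^m(\T)$.

The germs of $a$ and $b$ at the points of $Z\cap W\subset U$ form a proper presentation of $(z,w)$. By Lemma \ref{trace}(b), the map (\ref{detect}) sends the associated cycle to the image of
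\[\pm\,\xi_Z\cup\eta\in\rH^{2m}_{Z\cap W}(U,M\otimes N)=\rH^{2m}_{Z\cap W}(X,M\otimes N).\]
It remains to show that this image in $\rH^{2m}(X,M\otimes N)$ is non-zero.

\emph{Step 3: the intersection number.} Project $M$ to $M_0=Q(\Omega_I,I_0)$ and $N$ to $N_0=Q(L,I_0)$. The dual $M_0^\vee=\mathrm R\mathcal Hom(M_0,\omega_X)$ is the complex
\[\bigoplus_{i\in I_0}\Omega_{J_0}(-X_i)\longrightarrow\Omega_{J_0}\]
in cohomological degrees $0,1$. The Koszul complex of $X_1,X_2,X_3$ shows that its cohomology sheaves are $N_0$ in degree $0$ and $\mathcal F=\Omega_{J_0}|_{X_{I_0}}$ in degree $1$. We get a triangle
\begin{equation}\label{tri}
\mathcal F[-2]\to N_0\to M_0^\vee\to\mathcal F[-1],
\end{equation}
and in particular a pairing $M\otimes N\to M_0\otimes N_0\to\omega_X$.

Since $X_J$ has codimension $m+2$, we have $\rH^k_{X_J}(X,M_0^\vee)=0$ for $k\le m+1$. This has two consequences. First, the image of $\eta$ in $\rH^m(U,M_0^\vee)$ extends uniquely to a class $\bar\eta\in\rH^m(X,M_0^\vee)$. Second, (\ref{tri}) induces an isomorphism
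\[\rH^{m-1}_{X_J}(X,\mathcal F)\cong\rH^{m+1}_{X_J}(X,N_0).\]
By (\ref{factor}), the image of $\zeta$ in the right-hand group is $\pm\xi_{I_0,I_0}\cup\gamma_{J_0}$. The triangle (\ref{tri}), twisted by $\Omega_{J_0}^{-1}$, identifies the first factor with a non-zero element of $\rH^0(X_{I_0},\cO)=\Q$. So the image of $\zeta$ corresponds to a non-zero multiple of $\gamma_{J_0}|_{X_{I_0}}$. By the K\"unneth formula, this class has non-zero image in $\rH^{m-1}(X,\mathcal F)$.

If $\bar\eta$ were zero, the image of $\eta$ in $\rH^m(U,N_0)$ would come from $\rH^{m-2}(U,\mathcal F)$. Then $\gamma_{J_0}|_{X_{I_0}}$ would be the boundary of a class on $U$, and would vanish in $\rH^{m-1}(X,\mathcal F)$. Hence $\bar\eta\ne0$.

The bundles $\Omega_I(X_i)$ with $i\in I_0$ have no cohomology. So $\rH^m(X,M_0)\cong\rH^{m+1}(X,\Omega_I)=\Q$, and the image $\bar\xi$ of $\xi$ is a generator. By Serre duality, $\bar\xi\cup\bar\eta\ne0$ in $\rH^{2m}(X,\omega_X)$. As $Z\subset U$, this is the image of $\xi_Z\cup\eta$.
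\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $d\ge3$. If $d=2m+1$, use Proposition \ref{odd}. If $d=2m$ and $\sigma=(l,m-l)$ with $l\ge2$, use Proposition \ref{even}. In both cases (i) follows from the first assertion of Lemma \ref{gerstenex}. If $d=2m$ and $\sigma=(0,m-1)$, use Proposition \ref{odd} in dimension $2m-1$ with $l=0$. Then (i) follows from the two assertions of Lemma \ref{gerstenex}, with $m-1$ in place of $m$.

For $d\le2$ we have $\Sigma_d=\{(0,0)\}$, and (i) is empty. Grade the discrete valuation ring $R=\Q[t]_{(t)}$ by $\mathbb Z/2$, with $t$ odd and no Koszul signs for this grading. Bounded complexes of finitely generated graded free $R$-modules, together with the contractible ones, form a tensor Frobenius pair. Its derived category $\T$ is rigid. Every object is a sum of shifts and twists of $R$ and of the modules $R/t^n$. So the spectrum has two points, the zero ideal and the ideal of torsion complexes.

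The module $R$ and its twist $R(1)$ become isomorphic on inverting $t$, so $\cyc_0(R)=\cyc_0(R(1))$. Let $k=R/t$. Multiplying by $\cyc_1(k)$ and using Serre's formula, we would get $\cyc_1(k)=\cyc_1(k(1))$ in $\CH^1(\T)$, hence $[k]=[k(1)]$ in $\Kz(\T)$. But $\Kz(\T)$ is free on $[R]$ and $[R(1)]$, and $[k]=[R]-[R(1)]=-[k(1)]$. This is a contradiction.
\end{proof}

\end{document}
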